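\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GK}{GKdim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{propA}{Proposition A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
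\newtheorem{exa}[thm]{Example}

\begin{document}
\title{Finite dimensional representations of invariant differential
operators for reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all representations $V$ of all complex reductive groups $G$
for which the ring $\cD(V)^G$ of invariant differential operators has a
nonzero finite dimensional module. The answer is given in terms of Levi
subgroups, Lusztig's cuspidal local systems and one family of
representations of odd orthogonal groups. For any smooth irreducible
affine $G$-variety $Y$ we show that a single nonzero finite dimensional
module forces $\cD(Y)^G$ to have enough simple ones, and we relate this
property to slice representations. This extends a theorem of Musson and
Rueda on diagonal actions of tori. As an application we classify the
finite dimensional $\cD(\fg)^G$-modules for every semisimple Lie algebra
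$\fg$, and decide when $\cD(\fg)^G$ is an FCR-algebra.
\end{abstract}

\section{Introduction}

Let $G$ be a reductive group acting on a smooth irreducible affine variety
$Y$, and let $\cD(Y)^G$ be the ring of invariant differential operators.
As in \cite{MR}, an algebra has \emph{enough} (simple) finite dimensional
modules if no nonzero element annihilates all of them. We work over
$\bbC$. This property, and the existence of a nonzero finite dimensional
module, are unaffected by extension of an algebraically closed ground
field, so nothing is lost in characteristic zero.

Musson and Rueda \cite{MR} decided when $\cD(Y)^G$ has enough simple
finite dimensional modules for a torus acting diagonally on
$Y=\bbC^r\times(\bbC^\times)^s$. They deduced that for a representation
$V$ of any reductive group, $\cD(V)^G$ has enough finite dimensional
modules provided zero is not a weight of $V$. Our main purpose is to
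replace this sufficient condition by a complete answer. One part of their
theorem turns out to need no hypothesis on the action.

\begin{propA}
If $\cD(Y)^G$ has a nonzero finite dimensional module, then it has enough
simple finite dimensional modules.
\end{propA}

Say that a simple Lie algebra is of \emph{cuspidal type} if it is
$\fsl_n$, or exceptional, or $\mathfrak{sp}_{2n}$ with $n$ a triangular
number, or $\mathfrak{so}_n$ with $n$ a square or a triangular number. By
\cite{L} this means that the simply connected group has a cuspidal local
system on some nilpotent orbit. A representation $(H,R)$ of a simple group
is \emph{elementary} if, up to isogeny, it is one of
\begin{equation}\label{elem}
(H,\fh)\ \mbox{ with $\fh$ of cuspidal type},\qquad
\bigl(SO_{2m+1},(\bbC^{2m+1})^{\oplus m}\bigr),\ m\geq 1 .
\end{equation}
In both cases $\dim R=\dim H$. A representation $(H,R)$ of a connected
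semisimple group is a \emph{tower} if the simple factors can be numbered
$H_1,\dots,H_t$, and $R$ can be written as a sum of $H$-submodules
$R_1\oplus\dots\oplus R_t$, so that each $(H_i,R_i)$ is elementary and
$H_j$ acts trivially on $R_i$ for $j>i$. We allow $t=0$, that is $H=1$ and
$R=0$. A tower which is not a product is
$(SL_2\times SO_5,\ \fsl_2\oplus(\bbC^2\otimes\bbC^5))$.

Let $L$ be a Levi subgroup of the identity component $G^o$, possibly
$G^o$ itself, with derived group $L'$ and connected centre $Z$. We call
$(L',V^Z)$ a \emph{Levi pair} of $(G,V)$.

\begin{thmB}
For a finite dimensional representation $V$ of a reductive group $G$, the
following are equivalent.
\begin{enumerate}
\item Some Levi pair of $(G,V)$ is a tower.
\item $\cD(V)^G$ has a nonzero finite dimensional module.
\item $\cD(V)^G$ has enough simple finite dimensional modules.
\end{enumerate}
\end{thmB}

Condition (1) is a finite check on the weights of $V$. The Levi pair of a
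maximal torus $T$ is a tower exactly when $V^T=0$, which is the condition
in \cite{MR}. For $G=SL_2$, (1) holds if and only if $V^T=0$ or
$V=\fsl_2$. For $SL_3$ acting on forms of degree $d$, it holds if and only
if $3\nmid d$ or $d=3$.

For nonlinear actions we use slice representations.

\begin{thmC}
Let $G$ be connected. For a closed orbit $Gy\subseteq Y$ write $(H,V)$ for
the slice representation at $y$.
\begin{enumerate}
\item If $\cD(Y)^G$ has a nonzero finite dimensional module, then for some
closed orbit $(H,V)$ has a Levi pair $(L',V^Z)$ which is a tower.
\item If there is such a Levi pair for which $\pi_1(L')\to\pi_1(G)$ is
injective, then $\cD(Y)^G$ has enough simple finite dimensional modules.
\end{enumerate}
\end{thmC}

This is an exact criterion whenever the groups $H^o$ have simply connected
derived groups. In particular, if $G$ is a torus and $Y$ is arbitrary, the
criterion is that $V^{H^o}=0$ for some closed orbit; this contains
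\cite[Proposition A and Theorem B]{MR}. The hypothesis on fundamental
groups cannot be omitted, see Example \ref{obstr}. We have not found the
exact condition that should replace it for general $Y$.

Kraft and Small \cite{KS} introduced the name \emph{FCR-algebra} for an
algebra with enough finite dimensional modules, all of them semisimple. If
$\cE$ is an irreducible cuspidal local system on a nilpotent orbit in
$\fg$, let $C_\cE$ be the corresponding simple $\cD(\fg)$-module.

\begin{thmD}
Let $G$ be semisimple and simply connected. If every simple factor of
$\fg$ is of cuspidal type, then $\cD(\fg)^G$ is an FCR-algebra. Its simple
finite dimensional modules are, without repetition, the nonzero spaces
$(C_\cE\otimes F)^G$ with $F$ a simple $G$-module. For all other $\fg$ the
algebra $\cD(\fg)^G$ has no nonzero finite dimensional module.
\end{thmD}

For tori, see also \cite{MV}. Apart from \cite{MR}, the earlier work known
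to us for nonabelian groups concerns special families. Schwarz \cite{Sch}
proved that $\cD(\fsl_3)^{SL_3}$ is FCR and classified its finite
dimensional modules, and the representations arising from Howe duality are
treated in \cite{LS} and \cite{MW}. That the modules $C_\cE$ have finite
multiplicities is pointed out in \cite{BGR}. The closest precedent for our
key step, Theorem \ref{dim}, is the result of \cite{LTVX} that a
cyclically graded Lie algebra with a bi-orbital cuspidal sheaf satisfies
$\dim\fg_1=\dim\fg_0$. The idea of comparing two dualities by
compactifying the group comes from work on Deligne--Lusztig duality
\cite{BBK}, \cite{GY}.

The paper is arranged as follows. After some preliminaries we show in
Section \ref{special} that an admissible $\cD(V)$-module whose
restrictions to Levi subgroups all vanish has Gelfand--Kirillov dimension
$\dim G$, and that this makes $V$ small. In Section \ref{reduction} we
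reduce to that case, and show that a small representation has a tower as a
Levi pair unless it contains one of a few exceptions. The exceptions are
ruled out in Section \ref{border}. The results above are proved in the
last two sections.

\section{Notation}

\subsection{Admissible modules}

We say that $(G,Y)$ \emph{satisfies} (FD) if $\cD(Y)^G$ has a nonzero
finite dimensional module. We write $\cD=\cD(Y)$. This is a simple
Noetherian domain; our reference for $\cD$-modules is \cite{HTT}.

A \emph{$(\cD,G)$-module} is a $\cD$-module $M$ with a rational $G$-action
for which $\cD\otimes M\to M$ is equivariant. It is \emph{admissible} if
it is finitely generated and every simple $G$-module has finite
multiplicity in it. We write $M^\vee$ for the direct sum of the duals of
the isotypic components of $M$. This is a right $\cD$-module.

Let $\tau:\fg\to\cD$ be the differential of the action on $Y$. The
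differential of the $G$-action on $M$ has the form $\tau+\delta$, where
$\delta:\fg\to\End_\cD M$ is a homomorphism of Lie algebras. We call $M$
\emph{strongly equivariant} if $\delta=0$.

\begin{lem}\label{adm}
The pair $(G,Y)$ satisfies {\rm (FD)} if and only if there is a nonzero
$(\cD,G)$-module with finite multiplicities, and if and only if $(G^o,Y)$
satisfies {\rm (FD)}.
\end{lem}
\begin{proof}
The isotypic components of a $(\cD,G)$-module are modules over $A=\cD^G$.
Conversely let $F$ be a nonzero finite dimensional $A$-module. Each
$G^o$-isotypic component of $\cD$ is a finitely generated right
$A$-module, by the corresponding fact for $\cO(T^*Y)$. So $\cD\otimes_AF$
is admissible for both $G$ and $G^o$, and its space of $G$-invariants is
$F$. Finally $\cD^G\subseteq\cD^{G^o}$.
\end{proof}

Thus we may take $G$ connected and pass to finite covers. \emph{In
Sections \ref{special}--\ref{border}, $G$ is connected, semisimple and
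simply connected.}

\begin{lem}\label{induce}
Let $G$ be connected, let $\lambda$ be a one-parameter subgroup with
centralizer $G_0$, and let $Y_0$ be a component of its fixed set in $Y$.
If $(G_0,Y_0)$ satisfies {\rm (FD)}, so does $(G,Y)$.
\end{lem}
\begin{proof}
The points $y$ with $\lim_{t\to0}\lambda(t)y\in Y_0$ form a smooth closed
subvariety $i:Y^+\to Y$, and the limit map $p:Y^+\to Y_0$ is a bundle of
affine spaces. Let $M_0\ne0$ be an admissible $(\cD(Y_0),G_0)$-module and
put $M=i_+p^*M_0$. Let $\cT_\pm$ be the parts of $TY|_{Y_0}$ of positive
and negative weight. Filtering by normal order and by powers of the ideal
of $Y_0$, we see that as a $G_0$-module
\[
M\cong M_0\otimes_{\cO(Y_0)}S(\cT_+^*\oplus\cT_-)\otimes\det\cT_- .
\]
Now $\lambda$ has finitely many weights on $M_0$ and only negative weights
on $\cT_+^*\oplus\cT_-$. So each weight space of $\lambda$ in $M$ is a
quotient of $M_0\otimes F$ for a finite dimensional $G_0$-module $F$.
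Hence $(G_0,Y)$ satisfies (FD), and $\cD^G\subseteq\cD^{G_0}$.
\end{proof}

For linear actions of tori this is the partial Fourier transform used in
\cite{MR}.

\subsection{Linear actions}\label{linear}

Let $Y=V$ be a representation. The space $E=V\oplus V^*$ of constant
vector fields and linear functions generates $\cD$, and the commutator is
a symplectic form $\omega$ on $E$. For the Bernstein filtration
$\gr\cD=S(E)=\cO(E)$. A finitely generated $(\cD,G)$-module $M$ has a
$G$-stable good filtration, and the isotypic components of $\gr M$ are
finitely generated over $S(E)^G$. Hence $M$ is admissible if and only if
an ideal of finite codimension in $S(E)^G$ kills $\gr M$. Equivalently,
the characteristic variety $\Ch M$ lies in the null cone of $E$.

The Euler operator is invariant, so it acts locally finitely on an
admissible module. Such a module can therefore be graded, and the
Bernstein and order filtrations give it the same characteristic variety.

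\begin{lem}\label{summand}
If $(G,V)$ satisfies {\rm (FD)} and $V_1\subseteq V$ is a submodule, then
$(G,V_1)$ satisfies {\rm (FD)}.
\end{lem}
\begin{proof}
A $G$-stable complement gives an inclusion $\cD(V_1)^G\subseteq\cD(V)^G$.
\end{proof}

\begin{lem}\label{strong}
Let $G$ be semisimple and simply connected, and let $M$ be admissible and
holonomic. Then $\tau$ integrates to a rational action of $G$, for which
$M$ is strongly equivariant and admissible.
\end{lem}
\begin{proof}
The algebra $\End_\cD M$ is finite dimensional. If $F\subseteq M$ is a
finite dimensional $G$-submodule, then $(\End_\cD M)F$ is finite
dimensional and stable under $\tau+\delta$ and $\delta$. So $\tau$ is
locally finite. Admissibility depends only on $\Ch M$.
\end{proof}

A one-parameter subgroup $\lambda$ grades every $G$-module, and we write
$E_0$, $E_{>0}$, and so on, for sums of graded pieces. The elements of
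$E_{>0}$ commute with each other, so we have a Koszul complex
$M\otimes\bigwedge^\bullet E_{>0}$. An admissible module $M$ is
\emph{cuspidal} if this complex is exact for every nontrivial $\lambda$.
For $V=\fg$ such complexes compute parabolic restriction, see \cite{Gu}.

\section{The special case of a cuspidal module}\label{special}

\begin{thm}\label{dim}
If $M\neq0$ is a cuspidal $(\cD(V),G)$-module, then $\GK M=\dim G$.
\end{thm}
\begin{proof}
Put $n=\dim V$ and $e=2n-\dim G$. Over a Weyl algebra $2n-\GK M$ is the
least $j$ with $\Ext^j_\cD(M,\cD)\ne0$. So it suffices to show that
$\Ext^j_\cD(M,P)^G=0$ for $j\neq e$, where $P=\cD\otimes F$ and $F$ is any
finite dimensional $G$-module. Resolving $M$ by modules of the same form
as $P$ gives
\begin{equation}\label{exttor}
\bigl(\Ext^j_\cD(M,P)^G\bigr)^*\cong\Tor_j^\cD(P^\vee,M)^G .
\end{equation}

Consider the $G\times G$-modules $X=P^\vee\otimes M$ and
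$X'=P\otimes M^\vee$. Since $M$ has finite multiplicities, the isotypic
components of $X$ are the full duals of those of $X'$. Let
$(a,b)\in E\oplus E$ act on $X$ and $X'$ by the mutually transposed maps
\[
\varphi\otimes m\mapsto\varphi a\otimes m-\varphi\otimes bm,\qquad
p\otimes f\mapsto ap\otimes f-p\otimes fb .
\]
The operators $(a,b)$ and $(a',b')$ commute when
$\omega(a,a')=\omega(b,b')$. This holds on each subspace
$\cL_g=\{(ga,a)\mid a\in E\}$, $g\in G$, and on any limit of such
subspaces.

By equivariant resolution of singularities there is a smooth projective
$G\times G$-equivariant compactification $\overline G$ of $G$ over which
the $\cL_g$ extend to a subbundle $\cL$ of the trivial bundle with fibre
$E\oplus E$. As $G$ is affine, the boundary has pure codimension one. For
a divisor $D$ supported on the boundary form the Koszul complex
\[
K(X,D)=X\otimes{\textstyle\bigwedge^\bullet}\cL\otimes\cO(D),
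\]
with $\bigwedge^p$ in degree $-p$. Let $h^i(X,D)$ be the space of
$G\times G$-invariants in its $i$-th hypercohomology. Define $h^i(X',D)$
likewise. In the limit over $D$ we obtain the invariant hypercohomology
over $G$, which is computed by the $G$-invariants in the fibre at $1$. By
the Koszul resolution of the bimodule $\cD$,
\begin{equation}\label{limit}
\varinjlim_D h^{-j}(X,D)=\Tor_j^\cD(P^\vee,M)^G,\qquad
\varinjlim_D h^{-j}(X',D)=\Tor_j^\cD(M^\vee,P)^G .
\end{equation}

We claim that all maps in the first direct system are isomorphisms. Let
$b$ be a point of the boundary with values in an algebraically closed
field $\kappa$. It is the limit of an element of $G(\kappa((t)))$. By the
Cartan--Iwahori decomposition, $b$ lies in the $G\times G$-orbit of
$\lim_{t\to0}\lambda(t)$ for a nontrivial one-parameter subgroup
$\lambda$. The fibre of $\cL$ at that limit contains $0\oplus E_{>0}$,
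which acts on $X$ through $M$ alone. A Koszul complex is exact if the
Koszul complex of a subspace of the operators is exact. So the fibre of
$K=K(X,0)$ at $b$ is exact.

It follows that $K\otimes\mathcal F$ is exact for every coherent sheaf
$\mathcal F$ supported on the boundary. Otherwise, as the terms of $K$ are
flat, there would be on some affine chart a prime ideal $\mathfrak p$ of
the boundary which is maximal such that $K/\mathfrak pK$ is not exact.
Every element outside $\mathfrak p$ would act invertibly on the homology
of $K/\mathfrak pK$, which would then equal the homology of the fibre at
$\mathfrak p$. That is a contradiction. Taking
$\mathcal F=\cO(D')/\cO(D)$ proves the claim.

The line bundle $\omega_{\overline G}\otimes(\det\cL)^{-1}$ has an
invariant trivialization over $G$, so it is equivariantly isomorphic to
$\cO(D_0)$ with $D_0$ supported on the boundary. The wedge product gives a
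pairing of complexes
$K(X,D)\otimes K(X',D_0-D)\to\omega_{\overline G}[2n]$. Serre duality,
applied to each $\bigwedge^p\cL\otimes\cO(D)$, shows that it induces
isomorphisms
\[
h^{-j}(X,D)\cong h^{j-e}(X',D_0-D)^*,
\]
compatible with change of $D$. So the maps in the second system in
\eqref{limit} are also isomorphisms, and
\[
\Tor_j^\cD(P^\vee,M)^G\cong\bigl(\Tor_{e-j}^\cD(M^\vee,P)^G\bigr)^* .
\]
Since $P$ is free, the right side vanishes for $j\ne e$. Now use
\eqref{exttor}.
\end{proof}

By Bernstein's inequality we get $\dim V\le\dim G$. We need the same bound
for the quotients of $G$. The difference equations in the next proof are
of the Dahmen--Micchelli type familiar from partition functions.

\begin{prop}\label{small}
Let $M\ne0$ be cuspidal. The multiplicities in $M$ are given by a
quasi-polynomial function of the highest weight, and
\begin{equation}\label{H}
\dim V^K\le\dim G/K\quad\mbox{for every connected normal subgroup $K$
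of $G$.}
\end{equation}
\end{prop}
\begin{proof}
Let $T$ be a maximal torus and $B$ the negative Borel subgroup. Identify
the weight lattice $\Lambda$ with $\bbZ^r$ by means of the fundamental
weights. Let $N$ be the number of positive roots, $\rho$ their half sum,
and $F_\nu$ the simple module of highest weight $\nu$. For $\nu\in\Lambda$
put
\[
m(\nu)=\sum_i(-1)^i\dim\bigl(M\otimes
R^i\mathrm{Ind}_B^G(\nu-\rho)\bigr)^G .
\]
By Bott's theorem $m$ is alternating under the Weyl group, and
$m(\nu+\rho)=\dim(M\otimes F_\nu)^G$ for dominant $\nu$.

If $\lambda$ is nontrivial and antidominant, then
$M\otimes\bigwedge^\bullet E_{>0}$ is an exact complex of $B$-modules.
Twisting by characters and taking Euler characteristics, we find that $m$
is killed by the difference operator
\begin{equation}\label{diff}
\prod_{\langle\eta,\lambda\rangle>0}(1-e^\eta)\in\bbC[\Lambda],
\end{equation}
where $\eta$ runs over the weights of $E$ with multiplicity. By Weyl group
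symmetry this holds for all nontrivial $\lambda$. If $t\in T$ is a common
zero of the elements \eqref{diff}, the weights $\eta$ of $E$ with
$\eta(t)=1$ lie in no hyperplane. So there are finitely many such $t$, all
of finite order. Hence $m(\nu)=\sum_tp_t(\nu)\nu(t)$ for unique
polynomials $p_t$. In particular $m$ agrees with a polynomial $m_c$ on
each coset $c$ of some $\ell\Lambda$. The polynomial $p_1$ is alternating,
and is the average of the $m_c$.

Each $m_c$ is nonnegative at the points of $c$ with positive coordinates.
Evaluating at points whose coordinates grow like suitable powers of one
parameter, we see that a nonzero $m_c$ has positive leading coefficient
for every monomial order. So leading terms do not cancel in the average.
Thus $p_1\ne0$, and its degree in any subset of the variables is the
largest degree of an $m_c$ in those variables. Let $d$ be its total
degree.

Put $R=S(E)/\mathrm{ann}(\gr M)$. The highest weight vectors in $\gr M$
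span a finitely generated module over the algebra spanned by the highest
weight vectors in $R$. This algebra is generated by finitely many
homogeneous elements of positive degree and dominant weight, and those of
weight zero are nilpotent. So the isotypic components of $\gr M$ with
highest weight of norm at most $k$ lie in degrees $O(k)$. Their total
dimension grows like $k^{d+N+r}$. By Theorem \ref{dim},
$d+N+r\le\dim G=2N+r$. An alternating polynomial of degree at most $N$ is
a scalar multiple of the product of the positive coroots, so $p_1$ is such
a multiple.

Write $G=G_1\times K$, where $G_1$ has rank $r_1$ and $N_1$ positive
roots. It follows that every $m_c$ has degree at most $N_1$ in the
variables belonging to $G_1$. Let $M_0\neq0$ be an isotypic component of
$M$, and apply to it the elements of $\cD(V^K)$ of degree at most $k$. The
resulting space is $K$-isotypic, and its highest weights for $G_1$ have
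norm $O(k)$. So its dimension is $O(k^{2N_1+r_1})$. Bernstein's inequality
for $\cD(V^K)M_0$ gives \eqref{H}.
\end{proof}

\section{Reduction to the special case}\label{reduction}

A Levi pair is \emph{proper} if $L\ne G$. A Levi pair of a Levi pair of
$(G,V)$ is again a Levi pair of $(G,V)$.

\begin{lem}\label{restrict}
If no proper Levi pair of $(G,V)$ satisfies {\rm (FD)}, then every
admissible module is cuspidal.
\end{lem}
\begin{proof}
Let $M$ be admissible, and let $\lambda$ be nontrivial with centralizer
$L$. Since $E_0$ commutes with $E_{>0}$, the homology of
$M\otimes\bigwedge^\bullet E_{>0}$ is a $(\cD(V_0),L)$-module. It is
enough to show that it has finite multiplicities. For if it is then
nonzero, $(L,V_0)$ satisfies (FD), and so does $(L',V^Z)$ by Lemma
\ref{summand}.

The multiplicities are bounded by those in the homology of
$\gr M\otimes\bigwedge^\bullet E_{>0}$. This is a finitely generated
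$S(E/E_{>0})$-module, so its isotypic components are finitely generated
over $S(E/E_{>0})^L=S(E_0)^L$. By Luna's theorem \cite{Lu2} the map
$E_0/\!/L\to E/\!/G$ is finite. So these components are finitely generated
over $S(E)^G$. They are killed by an ideal of finite codimension, and are
therefore finite dimensional.
\end{proof}

We now analyze condition \eqref{H}. For $H=G_2$ or $F_4$ let $U$ denote
the simple module of dimension $7$ or $26$. The following pairs will be
called \emph{forbidden}:
\begin{enumerate}
\item[(a)] $(H,\fh)$, with $\fh$ simple and not of cuspidal type;
\item[(b)] $(H,U\oplus U)$, with $H=G_2$ or $F_4$;
\item[(c)] $(SL_2\times H,\ \fsl_2\oplus(\bbC^2\otimes U))$, with $H=G_2$
or $F_4$.
\end{enumerate}
For a simply connected simple group $H$, let $d(H)$ be the least dimension
of a nontrivial $H$-module.

\begin{lem}\label{simple}
Let $H$ be simple and simply connected, and let $R$ be an $H$-module with
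$R^H=0$ and $\dim R\le\dim H$. If $(H,R)$ is not forbidden, there is a
Levi subgroup $L$, with connected centre $Z$, such that
\begin{enumerate}
\item $(L',R^Z)$ is elementary or is $(1,0)$;
\item if $L\ne H$ and $X$ is a nontrivial simple $H$-module with
$X^Z\ne0$, then
\[
d(H)(\dim X-\dim X^Z)>\dim H-\dim L' .
\]
\end{enumerate}
\end{lem}
\begin{proof}
If zero is not a weight of $R$, take $L$ to be a maximal torus. If $(H,R)$
is elementary, take $L=H$. By the list of simple modules of dimension at
most $\dim H$ \cite{AVE}, the nontrivial ones having zero as a weight are
$\fh$, the vector module for $B_m$ ($m\ge2$), the traceless exterior
square for $C_n$ ($n\ge3$), and $U$. The remaining cases are therefore as
follows.
\begin{itemize}
\item $H$ has type $B_m$ and $R$ contains exactly $m'$ vector modules,
$0<m'<m$. Take $L'=Spin_{2m'+1}$.
\item $H$ has type $C_n$ and $R$ contains the traceless exterior square,
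necessarily once. Take $L=GL_n$.
\item $H=G_2$ or $F_4$ and $R=U$. Take $L$ to correspond to the short
simple roots, so that $L'=SL_2$ or $SL_3$.
\end{itemize}
Whenever $L\neq H$, the torus $Z$ contains the centre of $H$. Hence a
simple module $X$ with $X^Z\ne0$ has its weights in the root lattice, and
so has zero as a weight. It follows that
$R^Z=(\bbC^{2m'+1})^{\oplus m'}$ in the first case above, and that $R^Z$
is the adjoint module of $L'$ in the other two. This proves (1).

A module $X$ as in (2) has every short root as a weight, where in the
simply laced case all roots count as short. So $\dim X-\dim X^Z$ is at
least the number $s$ of short roots which are not roots of $L$. In type
$B_m$, with $0\le m'<m$, we have
\[
d(H)s\ge4m(m-m')>(m-m')(2m+2m'+1)=\dim H-\dim L' .
\]
In the other types even $d(H)s>\dim H$. In the simply laced case this is
clear since $d(H)\ge2$. For $C_n$, $G_2$, $F_4$ we have $d(H)=2n,7,26$ and
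$s\ge n(n-1),4,18$ respectively.
\end{proof}

\begin{prop}\label{comb}
Suppose that $(G,V)$ satisfies \eqref{H}. Then either some Levi pair is a
tower, or $V$ has a submodule which is forbidden as a representation of
the product of the simple factors acting nontrivially on it.
\end{prop}
\begin{proof}
Assume there is no such submodule. Number the simple factors
$G_1,\dots,G_t$ so that $d(G_1)\le\dots\le d(G_t)$. Decompose $V$ into
simple summands $X=X_1\otimes\dots\otimes X_t$. The \emph{support} of $X$
is the set of $j$ for which $X_j$ is nontrivial. It is not empty, because
$V^G=0$ by \eqref{H}. Call its largest element the \emph{top} of $X$.

We choose Levi subgroups $L_c\subseteq G_c$, with connected centres $Z_c$,
by induction on $c$. Given $L_1,\dots,L_{c-1}$, put $Z=Z_1\cdots Z_{c-1}$
and let $R_c$ be the sum of the $X^Z$ over the summands $X$ with top $c$.
We shall show that Lemma \ref{simple} applies to $(G_c,R_c)$, and we let
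$L_c$ be the subgroup it provides. Then the Levi pair of
$L_1\times\dots\times L_t$ is $(\prod L_c',\bigoplus R_c^{Z_c})$, which is
a tower.

Clearly $R_c^{G_c}=0$. Let $J$ be the smallest set of indices which
contains $c$, and contains the support of every summand $X$ with top in
$J$ and $X^Z\neq0$. Let $\cX$ be the set of these summands. Since
$\dim R_j^{Z_j}=\dim L_j'$ for $j<c$,
\begin{equation}\label{count}
\sum_{X\in\cX}\dim X^Z=\dim R_c+\sum_{j\in J,\,j<c}\dim L_j' .
\end{equation}
Let $X\in\cX$ have top $i$. For $j<i$ put $x_j=\dim X_j$ and
$x_j'=\dim X_j^{Z_j}\ge1$. Then
\[
\dim X-\dim X^Z\ge\dim X_i\Bigl(\prod_{j<i}x_j-\prod_{j<i}x_j'\Bigr)
\ge\sum_{j<i}d(G_j)(x_j-x_j') .
\]
Every $j\in J$ other than $c$ lies in the support of a member of $\cX$
whose top exceeds $j$. So Lemma \ref{simple}(2) gives
\begin{equation}\label{loss}
\sum_{X\in\cX}(\dim X-\dim X^Z)\ge
\sum_{j\in J,\,j<c}(\dim G_j-\dim L_j'),
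\end{equation}
with strict inequality unless $L_j=G_j$ for all these $j$. By \eqref{H},
$\sum_{X\in\cX}\dim X\le\sum_{j\in J}\dim G_j$. Adding \eqref{count} and
\eqref{loss} we obtain $\dim R_c\le\dim G_c$. If equality holds, then
$L_j=G_j$ for all $j\in J$ with $j<c$, so $R_c$ is a $G$-submodule of $V$.

It remains to see that $(G_c,R_c)$ is not of type (a) or (b). In either
case $\dim R_c=\dim G_c$, so $R_c$ is a $G$-submodule. By our assumption
some other factor $G_j$ acts nontrivially on it. This forces
$R_c=\bbC^2\otimes U$, with $G_j=SL_2$ the only other factor that acts.
Since $L_j=G_j$, the pair $(G_j,R_j)$ is elementary, so $R_j=\fsl_2$. By
the case of equality at step $j$, $R_j$ is a $G$-submodule, and the other
factors act trivially on it by Schur's lemma. Then $R_j\oplus R_c$ has
type (c), a contradiction.
\end{proof}

\section{Elementary and forbidden pairs}\label{border}

\begin{lem}\label{hol}
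Suppose that $V=\fg$, or that $(G,V)$ is an orthogonal pair in
\eqref{elem}, or a forbidden pair of type {\rm (b)}. Then every admissible
module is cuspidal and holonomic.
\end{lem}
\begin{proof}
As $\dim V=\dim G$, by Lemma \ref{restrict} and Theorem \ref{dim} it is
enough to show that no proper Levi pair satisfies (FD). A minimal one that
did would satisfy \eqref{H}, by Lemma \ref{restrict} and Proposition
\ref{small}. In particular it would have no nonzero invariant vector.

If $V=\fg$, then $V^Z=\mathrm{Lie}\,L$ has invariant vectors. In the
orthogonal case $V^Z=(\bbC^{2m'+1})^{\oplus m}$ with $m'<m$, and $L'$ acts
through $SO_{2m'+1}$, contrary to \eqref{H}. In case (b), $U^Z$ has
invariant vectors unless all short simple roots are roots of $L$. If they
are, $(\dim V^Z,\dim L')$ is $(6,3)$ for $G_2$, and is $(16,8)$, $(16,11)$
or $(28,21)$ for $F_4$. Again \eqref{H} fails.
\end{proof}

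\subsection{The adjoint representation}

We use the following result of generalized Springer theory \cite{L},
\cite{Mi}; in this form it is contained in the main theorems of \cite{Gu}.
\emph{A finitely generated strongly equivariant $\cD(\fg)$-module is a
direct sum of modules $C_\cE$ if and only if its characteristic variety
consists of pairs of nilpotent elements.} The modules $C_\cE$ are
holonomic, simple, pairwise nonisomorphic, and locally finite for the
Euler operator. They exist if and only if all simple factors of $\fg$ are
of cuspidal type. For $SL_2$ there is just one, and $-1\in SL_2$ acts on
it by $-1$.

\begin{prop}\label{adjoint}
The admissible $(\cD(\fg),G)$-modules are the finite direct sums of the
modules $C_\cE\otimes F$, with $F$ a simple $G$-module. These
$(\cD(\fg),G)$-modules are simple and pairwise nonisomorphic.
\end{prop}
\begin{proof}
The characteristic variety of a strongly equivariant module consists of
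commuting pairs, and a commuting pair lies in the null cone exactly when
both members are nilpotent. So the $C_\cE\otimes F$ are admissible. By
Lemmas \ref{hol} and \ref{strong}, any admissible $M$ is a direct sum of
modules $C_\cE$ as a $\cD$-module. Hence the evaluation map
$\bigoplus_\cE C_\cE\otimes\Hom_\cD(C_\cE,M)\to M$ is an isomorphism of
$(\cD,G)$-modules. All the assertions follow.
\end{proof}

\begin{lem}\label{sl2}
Let $C$ be the module $C_\cE$ for $SL_2$, and let $N\neq0$ be a
$(\cD(\fsl_2),SL_2)$-module with finite multiplicities. Then
$Q=\Hom_{\cD(\fsl_2)}(C,N)$ is nonzero and finite dimensional, and
$C\otimes Q$ embeds in $N$.
\end{lem}
\begin{proof}
By Proposition \ref{adjoint}, $Q\ne0$. It is a rational $SL_2$-module, and
$C\otimes Q\to N$ is injective since $C$ is simple. By Proposition
\ref{small} the highest weights occurring in $C$ include an infinite
arithmetic progression. So $C\otimes F$ contains every simple
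$SL_2$-module, for some finite dimensional $F$. As
$(C\otimes F\otimes Q)^{SL_2}$ is finite dimensional, so is $Q$.
\end{proof}

\subsection{Towers}

\begin{prop}\label{tower}
If $(G,V)$ is a tower, there is a nonzero strongly equivariant admissible
$(\cD(V),G)$-module.
\end{prop}
\begin{proof}
For an elementary adjoint pair take $C_\cE$. For an elementary orthogonal
pair, the fundamental theorems of invariant theory for $2m$ vectors in
$\bbC^{2m+1}$ give $\cD(V)^G\cong\cU(\mathfrak{sp}_{2m})$, see \cite{LS},
\cite{MW}. So (FD) holds, and Lemmas \ref{hol} and \ref{strong} apply.

In general write $G=\prod G_i$ and $V=\bigoplus R_i$ as in the definition,
and choose such a module $C_i$ for each $(G_i,R_i)$. For $j<i$ the Lie
algebra $\fg_j$ maps into $\cD(R_i)^{G_i}$, so it acts locally finitely on
$C_i$. Thus each $C_i$, and hence $C=C_1\otimes\dots\otimes C_t$, is
strongly $G$-equivariant. A $G_t$-isotypic component of $C$ is the tensor
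product of $C_1\otimes\dots\otimes C_{t-1}$ with a finite dimensional
module. By induction on $t$, $C$ is admissible.
\end{proof}

\subsection{The forbidden pairs}

\begin{prop}\label{forbidden}
No forbidden pair satisfies {\rm (FD)}.
\end{prop}
\begin{proof}
Type (a) is covered by Proposition \ref{adjoint}. Suppose that $M\neq0$ is
admissible for a pair of type (c), and apply Lemma \ref{sl2} to a nonzero
$H$-isotypic component $N$ of $M$. The algebra $\cD(U\oplus U)^H$ acts on
$N$ and commutes with $\cD(\fsl_2)$, so it acts on $Q$. This reduces (c)
to (b).

So let $G=G_2$ or $F_4$ and suppose that $V=U\oplus U$ satisfies (FD). The
module $U$ is orthogonal, and its nonzero weights are the short roots,
each with multiplicity one. Write $E=U\otimes\bbC^4$ with $\bbC^4$
symplectic, so that $V=U\otimes\bbC^2$ for a Lagrangian plane $\bbC^2$. By
Lemmas \ref{hol} and \ref{strong} there is a simple holonomic $\cD$-module
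$C$ which is strongly equivariant and cuspidal. The Lie algebra
$\mathfrak{sp}_4\subseteq\cD^G$ acts locally finitely on $C$. Let $\Gamma$
be an irreducible component of $\Ch C$. It is a Lagrangian cone, stable
under $G\times Sp_4$. It lies in the null cone, and in the zero set of the
moment map $\mu$, where $\mu(z)(x)=\omega(xz,z)$ for $x\in\fg$.

We use Hesselink's stratification \cite{He}. The null cone, with the
origin removed, is a finite union of smooth locally closed strata
\[
\Sigma\cong G\times^P(E_2^\circ+E_{>2}).
\]
Here the grading comes from a nonzero rational one-parameter subgroup
$\lambda$ of a maximal torus, $P$ and its Levi subgroup $L$ have Lie
algebras $\fg_{\ge0}$ and $\fg_0$, and $E_2^\circ$ is an open subset of
$E_2$ stable under $L$ and under all linear automorphisms of $E$ commuting
with $G$. In particular
\begin{equation}\label{inj}
x\mapsto xz\mbox{ is injective on $\fg_{<0}$, for every }z\in E_2^\circ .
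\end{equation}
Let $\Sigma$ be the stratum containing the generic point of $\Gamma$.

\medskip\noindent
\emph{Step 1. The set $\Gamma\cap\Sigma$ is a connected component of
$\Sigma\cap\mu^{-1}(0)$. It contains a point $z\in E_2^\circ$ such that
$\fg_{-2}z$ is a Lagrangian subspace of $E_0$.}

The map $\mu$ sends $E_2^\circ+E_{>2}$ into $(\fg_{\le-4})^*$. By
\eqref{inj}, applied to the lowest component of $x$, no nonzero
$x\in\fg_{\le-4}$ sends a point of this set into $E_{\ge2}^\perp$. So the
map is a submersion. Hence $\Sigma\cap\mu^{-1}(0)$ is smooth, with tangent
space $\fg z'+((\fg z')^\perp\cap E_{\ge2})$ at a point
$z'\in E_2^\circ+E_{>2}$. Take $z'$ to be a smooth point of $\Gamma$. The
Lagrangian $T_{z'}\Gamma$ contains $\fg z'$ and lies in
$T_{z'}\Sigma=\fg z'+E_{\ge2}$. So it contains $(T_{z'}\Sigma)^\perp$,
which contains $(\fg z')^\perp\cap E_{\ge2}$. This gives the first
assertion.

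The component $z$ of $z'$ in degree $2$ lies in $\Gamma$, since $\Gamma$
is a closed $G$-stable cone. The tangent space of $\Sigma$ is coisotropic
at general points of $\Gamma\cap\Sigma$, hence also at $z$. So its degree
zero part $\fg_{-2}z$ is coisotropic in $E_0$. It is isotropic because
$\mu(z)=0$.

\medskip\noindent
\emph{Step 2. Some $Sp_4$-conjugate of $z$ lies in $V_2$, and $L$ acts
simply transitively on a dense open subset $V_2^\circ$ of $V_2$.}

Write $z=\sum u_\beta\otimes z_\beta$, where $\beta$ runs over the short
roots of degree $2$, $u_\beta\in U$ is a weight vector and
$z_\beta\in\bbC^4$. Let $x_\gamma$ denote root vectors. By Step 1 and
\eqref{inj},
\begin{enumerate}
\item[(i)] $\dim\fg_2=2\dim U_0$;
\item[(ii)] each long root of degree $2$ is the difference of short roots
of degrees $2$ and $0$.
\end{enumerate}

Let $G=G_2$. If a short root had degree $0$ we would have $\dim\fg_2\le5$
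and $\dim U_0=3$, contrary to (i). So there are exactly two roots
$\beta_1,\beta_2$ of degree $2$, both short, and $\beta_1-\beta_2$ is a
long root. Up to nonzero scalars $x_{-\beta_i}z=h\otimes z_{\beta_i}$,
where $h$ spans $U_0$. Hence $z_{\beta_1},z_{\beta_2}$ span a Lagrangian
plane. As $\beta_1,\beta_2$ form a basis of the weight lattice,
$L=GL(U_2)$. Both assertions follow.

Let $G=F_4$, in the usual coordinates. The short roots fall into three
classes: the $\pm e_i$, and the vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$
with an even, or an odd, number of minus signs. The Weyl group permutes
the classes transitively, and two short roots whose difference is long lie
in the same class. Let $a_c$ and $s_c$ be the numbers of roots of degree
$2$ and $0$ in class $c$. Then $\dim U_0=2+\sum s_c$, and
$\dim\fg_2\le\sum a_c(1+s_c)$ by (ii). So (i) gives
\begin{equation}\label{f4}
f:=\sum_{c=1}^3\bigl(a_c+(a_c-2)s_c\bigr)\ge4 .
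\end{equation}
In particular some $a_c\ge2$. We may therefore assume that
$\lambda=(2,2,p+q,p-q)$ with $p\ge q\ge0$. The degrees in the three
classes are, up to sign,
\[
(2,2,p+q,p-q),\qquad(2+p,2-p,q,q),\qquad(2+q,2-q,p,p).
\]
If $p>q=0$, then $f\le1$. If $p=q>0$, then $f=2$ unless $p=1,2$ or $4$. If
$p>q>0$ and one of $p,q$ equals $2$, then $f\le2$. For all other $p>q>0$,
$f-2$ counts how many of the equations $p+q=2$, $p-q=2$, $p=4$, $q=4$
hold. So \eqref{f4} leaves five cases:
\[
\begin{array}{c|ccccc}
(p,q)&(0,0)&(1,1)&(2,2)&(4,4)&(6,4)\\ \hline
\dim\fg_2&14&9&12&8&4\\
2\dim U_0&28&8&16&8&4
\end{array}
\]
Only the last two satisfy (i). In both of them, for each $e_i$ of degree
$2$, the vector $x_{-e_i}z$ is a nonzero multiple of $h\otimes z_{e_i}$.
Here $h$ is the zero weight vector of the $9$-dimensional
$Spin_9$-submodule of $U$, and it is not isotropic. So these $z_{e_i}$ are
linearly independent and span an isotropic subspace of $\bbC^4$. For
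$(6,4)$ there are three of them, which is impossible.

Thus $\lambda=(2,2,8,0)$. The weights of $U_2$ are $e_1$, $e_2$ and
$\beta_\pm=\frac12(-1,-1,1,\pm1)$, and $z_{e_1},z_{e_2}$ span a Lagrangian
plane. Each $e_i+\beta_\pm$ ($i=1,2$) is a root. Evaluating $\mu(z)=0$ on
the opposite root vector shows that $z_{\beta_\pm}$ is orthogonal to
$z_{e_i}$, so it lies in the same plane. The four weights form a basis of
the weight lattice, and the roots of $L$ are $\pm(e_1-e_2)$ and
$\pm(\beta_+-\beta_-)$. So $L=GL_2\times GL_2$, acting on $U_2$ by the sum
of the two standard modules. Again both assertions follow.

\medskip\noindent
\emph{Step 3. The contradiction.}

We may now take $z\in V_2$. The set $(V_2\cap E_2^\circ)+V_{>2}$ is
connected, contains $z$, and lies in $\Sigma\cap\mu^{-1}(0)$. So
$V_{\ge2}\subseteq\Gamma$ by Step 1. On the other hand
$\Gamma\subseteq GE_{\ge2}$. Hence $\Gamma$ projects onto
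$GV_{\ge2}\subseteq V$. This is the closure of
$S=G\times^P(V_2^\circ+V_{>2})\subseteq\Sigma$, and $\Gamma$ is the
closure of the conormal bundle of $S$. By Step 2, $S$ does not depend on
the component $\Gamma$. Therefore $C$ is the minimal extension of an
equivariant connection on $S$.

This connection is trivial. Indeed, fix $v\in V_2^\circ$. Since $C$ is
graded and equivariant, the restriction of the connection to $v+V_{>2}$ is
graded by $t^{-2}\lambda(t)$, which contracts this affine space to $v$.
The constant vector fields then act locally nilpotently, so the
restriction is trivial. As $V_2^\circ+V_{>2}\cong L\times V_{>2}$ and $P$
is connected, the connection is trivial on $S$.

So $C$ corresponds to the intersection cohomology complex of
$\overline S$. The map $G\times^PV_{\ge2}\to\overline S$ is projective and
birational. By the decomposition theorem $IH^*(\overline S)$ is a nonzero
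summand of $H^*(G/P)$, which lies in even degrees. Hence the de Rham
cohomology of $C$ has nonzero Euler characteristic. Let $i$ be the
inclusion of $V_{>0}$ in $V$. The Euler integral of a constructible
function invariant under scaling is its value at the origin. So the de
Rham cohomology of $i^!C$ has, up to sign, the same Euler characteristic.
But this cohomology is computed by the Koszul complex of $C$ for the
subspace $V_{>0}\oplus(V^*)_{\ge0}$. That subspace contains $E_{>0}$, so
the complex is exact because $C$ is cuspidal. This is a contradiction.
\end{proof}

\section{Main results}

\subsection{Proof of Proposition A}

First let $G$ be connected. We may assume that it is the product of a
torus and a simply connected semisimple group $G'$. By Lemma \ref{adm}
there is a simple admissible module $M$. Let $F$ be a finite dimensional
$G$-module. The functor $\vee$ is an exact duality on modules with finite
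multiplicities, so $M^\vee$ is simple. Hence $M\otimes F$ and its dual are
both Noetherian, and $M\otimes F$ has finite length as a
$(\cD,G)$-module.

We claim that there is a number $\ell$, independent of $F$, such that
$M\otimes F$ is a direct sum of $(\cD,G)$-modules of length at most
$\ell$. Twisting by a character preserves length, so we need only consider
$G'$-modules $F$. Regard $M$ as a $\fg'$-module through $\delta$. By
Schur's lemma it has a central character, which is that of a projective
Verma module $\Delta(\chi)$. We use the following results of Bernstein and
Gelfand \cite[\S\S3--4]{BG}. On modules with this central character, each
functor $-\otimes F$ is a direct sum of indecomposable functors
$\theta_\nu$. Here $\nu-\chi$ is integral, and $\theta_\nu$ is determined
up to isomorphism by the fact that it sends $\Delta(\chi)$ to the
projective cover of $\Delta(\nu)$. If $\nu_1,\nu_2$ are dominant, differ
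from $\chi$ by integral weights, and have the same stabilizer for the dot
action, then the translation functor between their generalized central
characters is an equivalence. It carries $\theta_{w\cdot\nu_1}$ to
$\theta_{w\cdot\nu_2}$. So the $\theta_\nu$ fall into finitely many
classes up to these equivalences.

The natural transformations involved commute with $\delta$ and, by
naturality, with $\cD$. So they commute with $G$, and the decompositions
and equivalences hold for $(\cD,G)$-modules. The lengths of the
$\theta_\nu M$ therefore take finitely many values, which proves the
claim.

Put $A=\cD^G$. If $N$ is a simple $(\cD,G)$-module and $Q\neq0$ is an
$A$-submodule of $N^G$, then $N^G=(\cD Q)^G=Q$. So
\begin{equation}\label{inv}
N^G\mbox{ is zero or a simple $A$-module.}
\end{equation}
Let $I$ be the intersection of the annihilators of the simple finite
dimensional $A$-modules. By the claim and \eqref{inv}, $I^\ell$ kills
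$(M\otimes F)^G$ for every $F$, and hence kills $M$. Since $\cD$ is a
simple domain, $I=0$.

For general $G$, Lemma \ref{adm} and the connected case show that
$\cD^{G^o}$ has enough simple finite dimensional modules. The quotient of
$\cD^{G^o}$ by the common annihilator of the $G/G^o$-conjugates of one of
them is a finite dimensional semisimple algebra. Its ring of
$G/G^o$-invariants is semisimple, and is the image of $\cD^G$. So these
modules are semisimple over $\cD^G$, and the result follows.\qed

\subsection{Proof of Theorem B}

By Proposition A, (2) and (3) are equivalent. By Lemma \ref{adm} we may
assume that $G$ is connected.

(1)$\implies$(2) Let $(L',V^Z)$ be a tower. By Proposition \ref{tower},
$(L,V^Z)$ satisfies (FD). Apply Lemma \ref{induce} to a one-parameter
subgroup of $Z$ with centralizer $L$ and fixed space $V^Z$.

(2)$\implies$(1) By Lemma \ref{summand} the Levi pair belonging to $L=G$
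satisfies (FD). Replace $(G,V)$ by a minimal Levi pair satisfying (FD),
and pass to the simply connected cover. By Lemma \ref{restrict} there is a
nonzero cuspidal module, so \eqref{H} holds by Proposition \ref{small}. By
Lemma \ref{summand} and Proposition \ref{forbidden}, $V$ has no forbidden
submodule. Now Proposition \ref{comb} gives (1).\qed

\subsection{Proof of Theorem C}

\begin{lem}\label{slice}
The pair $(G,Y)$ satisfies {\rm (FD)} if and only if, for the slice
representation $(H,V)$ of some closed orbit, there is a nonzero
$\cU(\fg)\otimes\cD(V)$-module $N$ on which the diagonal action of $\fh$
integrates to a rational action of $H^o$ with finite multiplicities.
\end{lem}
\begin{proof}
The algebra $\cO(Y)^G$ acts locally finitely on a $(\cD,G)$-module with
finite multiplicities, and its generalized eigenspaces are submodules. So
we need only consider modules supported on the fibre of $Y\to Y/\!/G$
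through a closed orbit $Gy$. Luna's slice theorem \cite{Lu1} provides an
affine $G$-variety with equivariant \'etale maps to $Y$ and to
$G\times^HV$, both obtained by base change from the quotients. These maps
identify the formal neighbourhood of our fibre with that of the fibre
through the zero section of $G\times^HV$. So they identify the
$(\cD,G)$-modules supported on the two fibres, without changing the
underlying $G$-modules.

By descent along $G\times V\to G\times^HV$, the $(\cD,G)$-modules on
$G\times^HV$ are the spaces $(\cO(G)\otimes N)^H$. Here $N$ is a
$\cU(\fg)\otimes\cD(V)$-module with a compatible rational $H$-action whose
differential is the diagonal action. By Frobenius reciprocity this space
has finite multiplicities if and only if $N$ does. In that case $N$ is
supported on the null cone of $V$, by Section \ref{linear}. Finally,
restriction and induction allow us to pass between $H$ and $H^o$.
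\end{proof}

A module $N$ as in the lemma is in particular a $(\cD(V),H^o)$-module with
finite multiplicities. So (1) follows from Theorem B.

For (2), apply Lemma \ref{induce} to a general one-parameter subgroup of
$Z$ and the component $Y_0$ of its fixed set through $y$. The orbit $G_0y$
is closed, its connected stabilizer is $L$, and its slice in $Y_0$ is
$V^Z$. So we may assume that $H^o=L$, that $V=V^Z$, and that $Z$ is
central in $G$. Then the kernel of $\pi_1(L)\to\pi_1(G)$ is finite. The
torsion subgroup of $\pi_1(L)$ is $\pi_1(L')$, so the kernel is trivial.

Let $C$ be the module given by Proposition \ref{tower} for the simply
connected cover of $L'$. The universal covering group of $L$ acts on $C$
through this cover, and $\pi_1(L)$ acts through a finite abelian group of
$\cD(V)$-automorphisms. Replacing $C$ by a summand, we may assume that
$\pi_1(L)$ acts by a character $\psi$. Extend $\psi^{-1}$ to $\pi_1(G)$,
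and choose a nonzero finite dimensional representation $F$ of the
universal covering group of $G$ on which $\pi_1(G)$ acts by this
character. Then $N=F\otimes C$ is as in Lemma \ref{slice}, and Proposition
A completes the proof.\qed

\begin{exa}\label{obstr}
Let $G=SL_3$ and $Y=G\times^{SO_3}\bbC^3$. The slice representation along
the zero section is elementary. Nevertheless $\cD(Y)^G$ has no nonzero
finite dimensional module. The other slice representations contain
invariant vectors, so we need only rule out a module $N$ as in Lemma
\ref{slice} for $(SO_3,\fsl_2)$. By Lemma \ref{sl2}, $N$ would contain
$C\otimes Q$ for a nonzero finite dimensional $\fsl_3$-module $Q$. The
element $-1\in SL_2$ acts trivially on $N$ and on $Q$, but by $-1$ on $C$.
This is impossible.
\end{exa}

\section{FCR-algebras}

We finish with the proof of Theorem D. Put $A=\cD(\fg)^G$ and let $Q$ be a
finite dimensional $A$-module. Then $M=\cD(\fg)\otimes_AQ$ is admissible
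and $M^G=Q$. By Proposition \ref{adjoint}, $Q$ is a direct sum of modules
$(C_\cE\otimes F)^G$, and each of these is zero or simple by \eqref{inv}.
So $Q$ is semisimple, and the list of simple modules in Theorem D is
complete.

If $Q$ is simple, a proper $(\cD,G)$-submodule of $M$ has no nonzero
invariants, so $M$ has a unique simple quotient. Every simple
$(\cD,G)$-module with invariants $Q$ is a quotient of $M$. Hence $Q$
determines $\cE$ and $F$, and the list has no repetitions.

If some simple factor of $\fg$ is not of cuspidal type, there is no $\cE$,
and so $Q=0$. Otherwise the list is not empty, and $A$ has enough finite
dimensional modules by Proposition A. Thus $A$ is an FCR-algebra.\qed

\medskip
For example, $\cD(\fg)^G$ is an FCR-algebra for every $\fsl_n$ and every
exceptional $\fg$. It has no nonzero finite dimensional module for
$\fg=\mathfrak{so}_5$, $\mathfrak{so}_7$ or $\mathfrak{so}_8$.

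\end{document}
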